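\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{Perturbation theory for the sublinear Choquard equation with potentials of arbitrary oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

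\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
-\eps^2\Delta u+V(x)u=\eps^{-\alpha}(I_\alpha*u^p)u^{p-1}\qquad\text{in }\R^N
\]
for every $\alpha\in(0,N)$ and every admissible $p<2$. For $\alpha=2$, Secchi found solutions concentrating at critical points of $V$ of nonzero degree, provided that $V$ is uniformly close to a constant on the whole space. We remove this hypothesis and construct solutions with one or several peaks near any stable critical set. Away from the peaks $V$ may be discontinuous, unbounded or decaying, and our condition on its decay is optimal in the scale of powers. If $\inf V>0$, the reduction captures every concentrating solution. This gives local uniqueness and the Morse index at nondegenerate critical points, and the exact number of low-energy solutions. In a region where $V$ is constant, we show that the position of the peak is decided by an explicit integral of the values of $V$ outside the region.
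\end{abstract}

\tableofcontents

\section{Introduction}

The Choquard equation
\begin{equation}\label{eq:model}
-\Delta u+u=(I_\alpha*u^p)u^{p-1}\quad\text{in }\R^N,\qquad I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N},
\end{equation}
describes a wave function attracted by the field that it generates. For $N=3$ and $\alpha=p=2$ it is Pekar's model of the polaron, whose variational study goes back to Lieb \cite{Lieb} and Lions \cite{Lions}. Ground states for general exponents were constructed by Moroz and Van Schaftingen \cite{MVS1}. The positive solution $U$ is now known to be unique up to translations and nondegenerate. For $p<2$ this is due to Xia, Zhang and Zhang \cite{XZZ} when $\alpha=2$, and to Ma \cite{Ma} for all $\alpha$.

We work in the whole sublinear range
\begin{equation}\label{eq:range}
N\ge3,\qquad 0<\alpha<N,\qquad \frac{N+\alpha}{N}<p<\min\Big\{2,\frac{N+\alpha}{N-2}\Big\},
\end{equation}
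which is assumed in every statement, and we set
\[
\mu=N-\alpha,\qquad \beta=\frac{\mu}{2-p},\qquad \sigma=\frac p{2-p},\qquad \gamma_*=2N-\alpha-\frac{2N}p>0 .
\]
In this range $U$ decays like $|x|^{-\beta}$ and the energy is not of class $C^2$ on $H^1$, so the perturbation method of \cite{AM} cannot be applied as it stands. For $\alpha=2$, Secchi \cite{S} carried out a Lyapunov--Schmidt reduction among functions whose ratio to $U$ is uniformly close to one. The tail of a solution is, however, proportional to $V(x)^{-1/(2-p)}$, where $V$ is the external potential. For this reason the semiclassical theorem \cite[Theorem 1.3]{S} requires $\sup_{\R^N}|V/\lambda_0-1|$ to be small for some constant $\lambda_0$. Whether a local condition is enough is left open at the end of \cite[Section 5]{S}.

Our reduction does not prescribe the tail. Given a potential $W$ and a field $A>0$, let $S(A)$ be the positive solution of the \emph{nonlinear} local problem $-\Delta u+Wu=Au^{p-1}$. The Choquard equation with potential $W$ then reads $u=S(I_\alpha*u^p)$. The key fact is that $A\mapsto S(A)^{2-p}$ is monotone and subadditive, whatever $W$ is. It follows that $u\mapsto S(I_\alpha*|u|^p)$ is a $C^1$ map with compact derivative on a weighted space which does not see the precise tail.

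A compact set $K$ of critical points of a $C^1$ function $f$ is called \emph{stable} (cf.\ \cite{Li}) if, whenever $f_n\to f$ in $C^1$ on a neighbourhood of $K$, the functions $f_n$ have for large $n$ critical points whose distance from $K$ tends to zero. An isolated critical point of nonzero local degree is stable. So is the set of all maximum (or minimum) points of $f$ in an open set, if it is nonempty and compact.

The simplest application concerns the equation
\begin{equation}\label{eq:pert}
-\Delta u+(1+\eps a(x))u=(I_\alpha*u^p)u^{p-1}.
\end{equation}
It extends \cite[Theorem 1.2]{S} to all $\alpha$, with no assumption on the sign or the smoothness of $a$.

\begin{theorem}\label{thm:pert}
Let $a\in L^\infty(\R^N)$. If $a(x)\to0$ as $|x|\to\infty$, then for all small $|\eps|$ there are $\xi_\eps\in\R^N$ and a positive solution $u_\eps$ of \eqref{eq:pert} such that
\[
|u_\eps-U(\cdot-\xi_\eps)|\le C|\eps|\,U(\cdot-\xi_\eps),\qquad \|u_\eps-U(\cdot-\xi_\eps)\|_{H^1}\le C|\eps| .
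\]
For any $a\in L^\infty$ and any stable critical set $K$ of $\Gamma(\xi)=\frac12\int a(x)U(x-\xi)^2\dd x$, there are such solutions with $\dist(\xi_\eps,K)\to0$.
\end{theorem}

Our main results concern the semiclassical problem
\begin{equation}\label{eq:SC}
-\eps^2\Delta u+V(x)u=\eps^{-\alpha}(I_\alpha*u^p)u^{p-1}\quad\text{in }\R^N .
\end{equation}
A solution is a weak solution $u\in D^{1,2}(\R^N)$ for which both integrals in the \emph{energy}
\[
\frac{\eps^{-N}}2\int\big(\eps^2|\nabla u|^2+Vu^2\big)-\frac{\eps^{-N-\alpha}}{2p}\int(I_\alpha*u^p)u^p
\]
are finite. For $\eps=1$ and $V\equiv\lambda>0$, the positive radial solution and its energy are
\[
U_\lambda(z)=\lambda^{\frac{\alpha+2}{4(p-1)}}U(\sqrt\lambda z),\qquad E(\lambda)=\lambda^\theta E(1),\qquad \theta=\frac{\alpha+2}{2(p-1)}-\frac{N-2}2>0 .
\]
We always suppose that $0\le V\in L^\infty_{\rm loc}(\R^N)$. The only other global hypothesis is the following.
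\begin{itemize}
\item[\textbf{(V)}] At least one of these conditions holds:
\begin{itemize}[leftmargin=3em]
\item[(Va)] $V(x)\ge c(1+|x|)^{-\gamma}$ for some $c>0$ and some $\gamma\in[0,2]$ with $\gamma<\gamma_*$;
\item[(Vb)] $\gamma_*>2$ and $(2p-1)(N-2)>N+\alpha$.
\end{itemize}
\end{itemize}
Every potential with $\inf V>0$ satisfies (Va), while (Vb) puts no restriction on $V$.

Let $O$ be an open set in which $V$ is positive and of class $C^1$. For $k\ge1$ put
\[
O_k=\{\xi\in O^k:\ \xi_i\ne\xi_j\text{ for }i\ne j\},\qquad \mathcal E(\xi)=\sum_{j=1}^kE(V(\xi_j)).
\]

\begin{theorem}[existence]\label{thm:exist}
Assume \textup{(V)} and let $K\subset O_k$ be a stable critical set of $\mathcal E$. For instance, $K$ may consist of one $k$-tuple of distinct isolated critical points of $V$ of nonzero local degree. Then for all small $\eps>0$ there are a positive solution $u_\eps$ of \eqref{eq:SC} and a point $\xi_\eps\in O_k$ such that, as $\eps\to0$, $\dist(\xi_\eps,K)\to0$, the energy of $u_\eps$ is $\mathcal E(\xi_\eps)+o(1)$, and
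\[
u_\eps(\eps\,\cdot)-\sum_{j=1}^kU_{V(\xi_{\eps,j})}(\cdot-\xi_{\eps,j}/\eps)\longrightarrow0
\]
uniformly in $\R^N$. Under \textup{(Va)} the convergence also holds in $H^1(\R^N)$.
\end{theorem}

Hypothesis (V) is optimal in the scale of powers. If $V\asymp(1+|x|)^{-\gamma}$ for some $\gamma\ge0$ and (V) fails, then \eqref{eq:SC} has no positive solution for any $\eps$ (Proposition~\ref{prop:sharp}).

We say that a sequence of positive solutions $u_n$ of \eqref{eq:SC}, with $\eps=\eps_n\to0$, \emph{concentrates at} $\bar\xi\in O_k$ if its energy is bounded and, for some $\xi_n\to\bar\xi$,
\[
\Big\|u_n-\sum_{j=1}^k U_{V(\bar\xi_j)}\Big(\frac{\cdot-\xi_{n,j}}{\eps_n}\Big)\Big\|_{L^\infty}\to0 .
\]
No rate of decay is required in this definition.

\begin{theorem}[location, uniqueness and Morse index]\label{thm:unique}
Assume $\inf V>0$ and let $(u_n)$ concentrate at $\bar\xi\in O_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
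\item Each $\bar\xi_j$ is a critical point of $V$. Moreover, with $m_j=\int U_{V(\bar\xi_j)}^p$,
\[
\eps_n^{-\beta}u_n(x)\to\Big(\frac1{V(x)}\sum_{j=1}^km_jI_\alpha(x-\bar\xi_j)\Big)^{\frac1{2-p}}\qquad\text{for a.e. }x .
\]
\item Suppose that $V$ is of class $C^2$ near each $\bar\xi_j$ and that $D^2V(\bar\xi_j)$ is invertible, with $n_j$ negative eigenvalues. Then any other sequence of solutions with the same $\eps_n$ which concentrates at $\bar\xi$ coincides with $(u_n)$ for large $n$. For large $n$, the solution $u_n$ is nondegenerate and has Morse index $k+n_1+\dots+n_k$.
\end{enumerate}
\end{theorem}

\begin{corollary}[exact multiplicity]\label{cor:count}
Let $V\in C^2(\R^N)$ with $\inf V>0$, and let
\[
\ell<\min\Big\{2E(\inf V),\ \liminf_{|x|\to\infty}E(V(x))\Big\}.
\]
Suppose that the critical points of $V$ in $\{E\circ V\le\ell\}$ are nondegenerate and lie in $\{E\circ V<\ell\}$. Then, for small $\eps$, the number of positive solutions of \eqref{eq:SC} with energy at most $\ell$ equals the number of these critical points.
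\end{corollary}

Thus, when $\inf V>0$, local information on $V$ suffices at stable critical points. Where $V$ is flat it does not, and the remote values of $V$ take over.

\begin{theorem}[plateaus]\label{thm:flat}
Assume that $\inf V>0$ and that $V\equiv1$ in an open set $\Omega$. Take $k=1$, $O=\Omega$, and put
\[
\mathcal H(\xi)=\int_{\R^N\setminus\Omega}\frac{1-V(x)^{-\sigma}}{|x-\xi|^{2\beta}}\dd x\qquad(\xi\in\Omega).
\]
If a sequence of solutions concentrates at $\bar\xi\in\Omega$, then $\nabla\mathcal H(\bar\xi)=0$. Conversely, the conclusion of Theorem~\ref{thm:exist} holds for every stable critical set $K\subset\Omega$ of $\mathcal H$.
\end{theorem}

Let us compare these statements with earlier work. For $N=3$ and $\alpha=p=2$, multi-peak solutions were constructed by Wei and Winter \cite{WW}, and local uniqueness was proved by Luo, Peng and Wang \cite{LPW}. For $p\ge2$ and possibly decaying potentials, Moroz and Van Schaftingen \cite{MVS3} obtained concentration at local minima, and they listed the case $p<2$ as an open problem. Cingolani and Tanaka covered $p<2$ by variational methods, first at potential wells \cite{CT1} and then at local maxima and saddle points of smooth potentials \cite{CT2}. They allow general nonlinearities and need no smallness of the oscillation, but their potentials lie between two positive constants. The existence of one peak in those situations is therefore known. Theorem~\ref{thm:exist} adds arbitrary stable sets, several peaks, purely local $C^1$ regularity and the optimal range of decay. We know of no earlier result for $p<2$ like Theorems~\ref{thm:unique} and~\ref{thm:flat}. For the local Schr\"odinger equation, ground states in a flat well are located by the distance from the boundary \cite{LW}, in contrast with Theorem~\ref{thm:flat}.

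Several tools are borrowed. The comparison principle for sublinear equations goes back to \cite{BO,BK}. The unknown $u^{2-p}$ and the use of Young's inequality in the tail appear in the decay estimates of \cite{MVS1}. Deducing local uniqueness from nondegeneracy and a degree count is an idea found in \cite{Gl,Gr}, and used for fractional equations in \cite{DFGX}. The only input from recent preprints is Theorem~\ref{thm:U} below.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:S} studies the map $S$. Section~\ref{sec:LS} performs the reduction and proves Theorem~\ref{thm:pert}. Section~\ref{sec:SC} proves Theorem~\ref{thm:exist} and its optimality. Theorem~\ref{thm:unique} and Corollary~\ref{cor:count} are proved in Section~\ref{sec:unique}, and Theorem~\ref{thm:flat} in Section~\ref{sec:flat}.

\section{Preliminaries and the limit problem}\label{sec:prelim}

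We write $I=I_\alpha$ and $\jb z=(1+|z|^2)^{1/2}$. In double integrals $I$ stands for $I(x-y)$. For $0\le W\in L^\infty_{\rm loc}$, let $H_W$ be the Hilbert space of those $u\in D^{1,2}(\R^N)$ for which $\|u\|_W^2=\int(|\nabla u|^2+Wu^2)$ is finite. If $\chi_R=\chi(\cdot/R)$ are the usual cutoffs, then $\chi_Ru\to u$ in $H_W$, so $C_c^\infty$ is dense. The substitution $x=\eps z$ turns \eqref{eq:SC} into
\begin{equation}\label{eq:W}
-\Delta u+Wu=(I*u^p)u^{p-1},\qquad W=V(\eps\,\cdot),
\end{equation}
and the energy into
\[
J_W(u)=\tfrac12\|u\|_W^2-\tfrac1{2p}D(u),\qquad D(u)=\int(I*|u|^p)|u|^p .
\]
From now on solutions are written in the variable $z$. For $u>0$ we put
\begin{align*}
J_W'(u)h&=\jb{u,h}_W-\int(I*u^p)u^{p-1}h,\\
L(h,h')&=\jb{h,h'}_W-(p-1)\int(I*u^p)u^{p-2}hh'-p\,Q(h,h'),
\end{align*}
where $Q(h,h')=\int(I*(u^{p-1}h))u^{p-1}h'$. Nondegeneracy and Morse index refer to the form $L$ on $H_W$. We write $L_\lambda$ when $W\equiv\lambda$ and $u=U_\lambda$.

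\begin{theorem}[{\cite[Theorem 1.1]{Ma}; for $\alpha=2$, \cite[Theorems 1.1 and 1.2]{XZZ}}]\label{thm:U}
Every positive $H^1$ solution of \eqref{eq:model} is a translate of one radial function $U$, and $U'(r)<0$ for $r>0$. The form $L_1$ on $H^1(\R^N)$ has Morse index one, and its kernel is spanned by $\partial_1U,\dots,\partial_NU$.
\end{theorem}

By scaling, the same holds for $U_\lambda$ and $L_\lambda$. We also use the following standard facts.
\begin{itemize}
\item[(F1)] $U\asymp\jb z^{-\beta}$ \cite{MVS1}. Moreover $p\beta>N$ by \eqref{eq:range}.
\item[(F2)] $U_\lambda$ minimizes $\|v\|_\lambda^2/D(v)^{1/p}$ on $H^1\setminus\{0\}$ \cite{MVS1}. Hence $\frac{p-1}{2p}D(v)\ge E(\lambda)$ whenever $0<\|v\|_\lambda^2\le D(v)$. Differentiating the minimum in $\lambda$ gives $E'(\lambda)=\frac12\|U_\lambda\|_2^2$.
\item[(F3)] $I*\jb\cdot^{-b}\le C\jb\cdot^{\alpha-b}$ if $\alpha<b<N$, and $I*\jb\cdot^{-b}\le C\jb\cdot^{-\mu}$ if $b>N$.
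\item[(F4)] Let $1\le q<N/\alpha$. Then $\|I*f\|_\infty\le C\|f\|_q^{\alpha q/N}\|f\|_\infty^{1-\alpha q/N}$. If $(f_n)$ is bounded in $L^q\cap L^\infty$ and converges weakly$^*$ to $f$, then $I*f_n\to I*f$ locally uniformly. Both claims hold because $I\mathbf 1_{B_R}\in L^1$, while $I\mathbf 1_{B_R^c}$ has $L^{q'}$ norm $CR^{\alpha-N/q}$.
\end{itemize}

\section{The sublinear problem with a given field}\label{sec:S}

\subsection{Weights and barriers}

Under (Va) put $s=(\mu-\gamma)/(2-p)$. When the potential has positive infimum we always take $\gamma=0$, so that $s=\beta$. If only (Vb) holds, put $\gamma=2$. In that case let $s=(\mu-2)/(2-p)$ if this number is less than $N-2$, and let $s$ be slightly less than $N-2$ otherwise. In all cases set $\nu=(2-p)s+\gamma$. Then
\[
0<s\le\beta,\qquad 0<\nu\le\mu,\qquad ps>\alpha+\nu,\qquad ps+\nu=2s+\gamma>N .
\]
Indeed, if $s=(\mu-\gamma)/(2-p)$, then $\nu=\mu$, and $\gamma<\gamma_*$ means exactly that $ps>N$. If $s$ is close to $N-2$, the last two inequalities follow from $(2p-2)(N-2)>\alpha+2$ and $N>2$. We fix $t<s$ such that
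\begin{equation}\label{eq:t}
pt>\alpha+\nu,\qquad pt+\nu>N .
\end{equation}
For $P=(P_1,\dots,P_k)$ let $d(z)=\min_j|z-P_j|$ and $\varrho=\jb d^{-1}$. By (F3),
\begin{equation}\label{eq:conv}
I*\varrho^{pt}\le C\varrho^\nu
\end{equation}
with $C$ independent of $P$.

\begin{definition}
A pair $(W,P)$, with $0\le W\in L^\infty_{\rm loc}$, is a \emph{configuration} if there is $\Psi\in C^2(\R^N)$ such that
\[
0<\Psi\le C_0\varrho^s,\qquad -\Delta\Psi+W\Psi\ge\varrho^\nu\Psi^{p-1}.
\]
\end{definition}
The constant $C_0$ is regarded as fixed, and all estimates below are uniform over configurations.

\begin{lemma}\label{lem:barrier}
Under \textup{(V)}, the pairs $(V(\eps\,\cdot),\xi/\eps)$, with $\xi$ in a bounded set and $\eps$ small, are configurations with a common $C_0$. For each $m>0$, so are all pairs $(W,P)$ with $W\ge m$.
\end{lemma}

\begin{proof}
Let $r_j=|z-P_j|$ and $\psi_j=(R^2+r_j^2)^{-s/2}$. If the exponents come from (Vb), then $s<N-2$, and with $R=1$ we have $-\Delta\psi_j\ge s(N-2-s)\jb{r_j}^{-s-2}$.

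Otherwise $W\ge c(1+\eps r_j)^{-\gamma}$ for each $j$. Since $\gamma\le2$, this gives $W\ge\frac c2R^2(R^2+r_j^2)^{-1}$ when $\eps R\le1$. On the other hand $|\Delta\psi_j|\le C(R^2+r_j^2)^{-1}\psi_j$. Thus $|\Delta\psi_j|\le\frac12W\psi_j$ for a large fixed $R$.

In both cases $(-\Delta+W)\psi_j\ge c\jb{r_j}^{-s-\gamma}$. As $s+\gamma=\nu+(p-1)s$ and $p<2$, a large multiple of $\sum_j\psi_j$ has the required properties.
\end{proof}

\subsection{Comparison and the Lipschitz estimate}

We consider the equation
\begin{equation}\label{eq:sub}
-\Delta u+Wu=Au^{p-1}.
\end{equation}

\begin{lemma}[comparison]\label{lem:comp}
Let $0\le A\in L^\infty_{\rm loc}$, and let $v\in H^1_{\rm loc}$ be a positive supersolution of \eqref{eq:sub} which is locally bounded away from zero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $h\in H_W$ we have $\int Av^{p-2}h^2+\int|\nabla h-h\nabla v/v|^2\le\|h\|_W^2$. Equality holds if $v$ is a solution.
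\item Every subsolution $0\le u\in H_W$ of \eqref{eq:sub} satisfies $u\le v$.
\item If $A\ge A_0$ and $W\le W_0$ in $B_{2R}(z)$, then $v^{2-p}\ge cA_0/(R^{-2}+W_0)$ in $B_R(z)$, where $c=c(N,p)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $h\in C_c^\infty$, test with $h^2/v$. The general case follows by density.

(ii) By (i), $u\nabla v/v\in L^2$. Hence $\nabla v$ is square integrable on $\{u>v\}$, and $h=(u-v)_+$ belongs to $H_W$. Test both inequalities with $\chi_Rh$ and subtract. Concavity and (i) give
\[
\jb{h,\chi_Rh}_W\le\int A(u^{p-1}-v^{p-1})h\le(p-1)\int Av^{p-2}h^2\le(p-1)\|h\|_W^2 .
\]
Letting $R\to\infty$ we get $h=0$, because $p-1<1$.

(iii) Let $e$ be the first Dirichlet eigenfunction of $B_{2R}(z)$, with maximum $1$ and eigenvalue $CR^{-2}$, extended by zero. Then $\tau e$ is a subsolution if $\tau^{2-p}(CR^{-2}+W_0)\le A_0$, and (ii) applies.
\end{proof}

Taking $v=\Psi$ in (i), we obtain for every configuration
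\begin{equation}\label{eq:hardy}
\int\varrho^\gamma h^2\le C\|h\|_W^2,\qquad \int\varrho^{\nu+(p-1)s}|h|=\int\varrho^{\gamma+s}|h|\le C\|h\|_W .
\end{equation}
The second inequality follows from the first, since $2s+\gamma>N$.

\begin{proposition}\label{prop:S}
Let $(W,P)$ be a configuration and let $A$ be measurable with $0<A\le M\varrho^\nu$. Then \eqref{eq:sub} has exactly one positive solution $u=S(A)$ in $H_W$. It belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$, and it satisfies $u\le C\varrho^s$ and $\|u\|_W\le C$. If also $0<A'\le M\varrho^\nu$ and $|A-A'|\le\tau\varrho^\nu$, then
\begin{equation}\label{eq:key}
\big|S(A)^{2-p}-S(A')^{2-p}\big|\le\tau\,\Psi^{2-p},
\end{equation}
and
\begin{equation}\label{eq:lip}
|S(A)-S(A')|\le C\tau\varrho^s,\qquad\|S(A)-S(A')\|_W\le C\tau .
\end{equation}
The constants depend on $M$.
\end{proposition}

\begin{proof}
By H\"older's inequality and \eqref{eq:hardy}, for every measurable set $F$,
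\[
\int_F\varrho^\nu|h|^p\le C\|h\|_W^p\Big(\int_F\varrho^{2s+\gamma}\Big)^{1-p/2}.
\]
Together with Rellich's theorem, this shows that $\frac12\|h\|_W^2-\frac1p\int A|h|^p$ is coercive and weakly lower semicontinuous. Its infimum is negative because $p<2$. A nonnegative minimizer $u$ solves \eqref{eq:sub} and has $\|u\|_W\le C$. It is in $W^{2,q}_{\rm loc}$ by elliptic regularity, and positive by the strong maximum principle. Lemma~\ref{lem:comp}(ii) gives uniqueness and the bound $u\le M^{1/(2-p)}\Psi$.

Let $u'=S(A')$ and $\psi=\tau^{1/(2-p)}\Psi$, so that $-\Delta\psi+W\psi\ge\tau\varrho^\nu\psi^{p-1}$. The function $f(a,b)=(a^{2-p}+b^{2-p})^{1/(2-p)}$ is concave and homogeneous of degree one on $(0,\infty)^2$, with $f_a=(f/a)^{p-1}$ and $f_b=(f/b)^{p-1}$. Therefore $v=f(u',\psi)$ satisfies
\[
-\Delta v+Wv\ge f_a\,(-\Delta+W)u'+f_b\,(-\Delta+W)\psi\ge(A'+\tau\varrho^\nu)v^{p-1}\ge Av^{p-1}.
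\]
So $u\le v$. Exchanging $A$ and $A'$ we get \eqref{eq:key}. The first part of \eqref{eq:lip} follows from $|u-u'|\le C\max\{u,u'\}^{p-1}|u^{2-p}-u'^{\,2-p}|$.

Finally let $h=(u-u')_+$. By Lemma~\ref{lem:comp}(i) and \eqref{eq:hardy},
\[
\|h\|_W^2\le(p-1)\int A'u'^{\,p-2}h^2+\int|A-A'|u^{p-1}h\le(p-1)\|h\|_W^2+C\tau\|h\|_W .
\]
The negative part of $u-u'$ is estimated in the same way.
\end{proof}

\subsection{Linearization}

Let $u=S(A)$ and $|B|\le C\varrho^\nu$. By Lemma~\ref{lem:comp}(i), \eqref{eq:hardy} and the Lax--Milgram theorem, the equation
\begin{equation}\label{eq:lin}
-\Delta\varphi+W\varphi-(p-1)Au^{p-2}\varphi=Bu^{p-1}
\end{equation}
has exactly one solution in $H_W$. We denote it by $S'(A)B$.

\begin{lemma}\label{lem:lin}
Let $(W_n,P_n)$ and $(W,P)$ be configurations, the last one possibly with fewer points, such that $W_n\to W$ and $\varrho_n\to\varrho$ in $L^\infty_{\rm loc}$. Let $0<A_n,A_n'\le M\varrho_n^\nu$ converge locally uniformly to a continuous function $A>0$. Then $S_n(A_n)\to S(A)$ in $C^1_{\rm loc}$. If, for some $\tau_n>0$, the functions $B_n=(A_n-A_n')/\tau_n$ satisfy $|B_n|\le M\varrho_n^\nu$ and converge pointwise to $B$, then
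\[
\frac{S_n(A_n)-S_n(A_n')}{\tau_n}\to S'(A)B\qquad\text{in }C^1_{\rm loc}.
\]
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. By Proposition~\ref{prop:S} and elliptic estimates, $u_n=S_n(A_n)$ converges in $C^1_{\rm loc}$ to a solution $u$ of \eqref{eq:sub}. This solution lies in $H_W$ by Fatou's lemma and is positive by Lemma~\ref{lem:comp}(iii). So $u=S(A)$, and likewise $u_n'=S_n(A_n')\to u$.

By \eqref{eq:lip}, $\varphi_n=(u_n-u_n')/\tau_n$ is bounded in $L^\infty$ and in $H_{W_n}$. It solves
\[
-\Delta\varphi_n+W_n\varphi_n=A_n'q_n\varphi_n+B_nu_n^{p-1},
\]
where $q_n\to(p-1)u^{p-2}$ locally uniformly, by the mean value theorem. Hence $\varphi_n$ converges in $C^1_{\rm loc}$ to a solution of \eqref{eq:lin}, which lies in $H_W$ by Fatou's lemma.
\end{proof}

\section{The finite-dimensional reduction}\label{sec:LS}

\subsection{The fixed-point map and the Fredholm property}

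Fix a radial function $g\in C_c^\infty(\R^N)$, supported in $\overline{B_1}$, with $g'(r)<0$ for $0<r<1$. For an index $l=(j,i)\in\{1,\dots,k\}\times\{1,\dots,N\}$ put $\zeta_l=\partial_ig(\cdot-P_j)$. The auxiliary problem consists in finding $u>0$ and $c\in\R^{kN}$ with
\begin{equation}\label{eq:aux}
-\Delta u+Wu=\Big(I*u^p+\sum_lc_l\zeta_l\Big)u^{p-1},\qquad\int\zeta_lu^p=0\quad\text{for all }l .
\end{equation}
Let $X_P$ be the Banach space of pairs $x=(w,c)\in L^\infty\times\R^{kN}$ with finite norm $\|x\|=\|\varrho^{-t}w\|_\infty+|c|$. Define
\[
A(x)=I*|w|^p+\sum_lc_l\zeta_l,\qquad T(x)=\Big(S(A(x)),\ \Big(c_l-\int\zeta_l|w|^p\Big)_l\Big).
\]
By \eqref{eq:conv}, $T$ is defined on the set where the continuous function $A(x)$ is positive. This set is open because the $\zeta_l$ have compact support. The fixed points of $T$ solve \eqref{eq:aux}.

\begin{lemma}\label{lem:T}
The map $T$ is of class $C^1$. Its derivative is compact and is given by
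\[
T'(x)(h,b)=\Big(S'(A(x))\Big[I*f+\sum_lb_l\zeta_l\Big],\ \Big(b_l-\int\zeta_lf\Big)_l\Big),\qquad f=p|w|^{p-2}wh .
\]
It maps bounded weakly$^*$ convergent sequences to convergent ones, and the first component of $T'(x)y$ is bounded by $C\|y\|\varrho^s$.
\end{lemma}

\begin{proof}
Let $x_n,x_n'\to x$ and $\tau_n>0$. Suppose that $(x_n-x_n')/\tau_n$ is bounded and converges weakly$^*$ to $y=(h,b)$. Then $(|w_n|^p-|w_n'|^p)/\tau_n$ is bounded by $C\varrho^{pt}$ and converges weakly$^*$ to $f$. By \eqref{eq:conv}, (F4) and Lemma~\ref{lem:lin},
\begin{equation}\label{eq:quot}
\frac{T(x_n)-T(x_n')}{\tau_n}\to T'(x)y,
\end{equation}
where the first components converge locally uniformly. They are bounded by $C\varrho^s$, by \eqref{eq:lip}. Since $s>t$, the convergence holds in $X_P$.

The choice $x_n=x+\tau_ny$, $x_n'=x$, $\tau_n\to0$ shows that $T'(x)$ is the G\^ateaux derivative and gives the stated bound. Next let $y_n$ be bounded and converge weakly$^*$ to $y$. Choose $\tau_n\le1/n$ so that the difference quotient in the direction $y_n$ is within $1/n$ of $T'(x)y_n$. Then \eqref{eq:quot} gives $T'(x)y_n\to T'(x)y$. In particular $T'(x)$ is compact.

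Combining this with \eqref{eq:quot} for $\tau_n=\|x_n-x_n'\|$, we see that the Lipschitz constant of $T-T'(x)$ on $B_r(x)$ tends to zero with $r$. Hence $T$ is Fr\'echet differentiable and $T'$ is continuous.
\end{proof}

For fixed $W$, the map $T$ depends on $P$ only through the $\zeta_l$, and the spaces $X_P$ coincide, with locally uniformly equivalent norms. The same proof shows that $T$ is jointly $C^1$ in $(x,P)$.

Let $T_\lambda$ be the map associated with $W\equiv\lambda$, $k=1$ and $P=0$. It fixes $(U_\lambda,0)$. Put $\Theta_\lambda=\int\partial_1g\,U_\lambda^{p-1}\partial_1U_\lambda$, which is positive by Theorem~\ref{thm:U}.

\begin{lemma}\label{lem:ker}
Suppose that $h\in H^1$ and $b\in\R^N$ satisfy $L_\lambda h=(b\cdot\nabla g)U_\lambda^{p-1}$ and $\int U_\lambda^{p-1}h\nabla g=0$. Then $h=0$ and $b=0$. Consequently $\Id-T_\lambda'(U_\lambda,0)$ is invertible.
\end{lemma}

\begin{proof}
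Testing with $\partial_iU_\lambda$ gives $\Theta_\lambda b_i=0$. Then $h=e\cdot\nabla U_\lambda$ for some $e\in\R^N$, by Theorem~\ref{thm:U}, and the constraint gives $\Theta_\lambda e=0$. The two conditions are exactly the equation $(h,b)=T_\lambda'(U_\lambda,0)(h,b)$. The last claim thus follows from the Fredholm alternative.
\end{proof}

\subsection{The auxiliary equation: existence and uniqueness}

Fix a compact set $\Lambda\subset(0,\infty)$. For $\lambda\in\Lambda^k$, a configuration is called \emph{$(\lambda,\delta)$-flat} if
\[
|P_i-P_j|\ge2/\delta\quad(i\ne j),\qquad |W-\lambda_j|\le\delta\quad\text{in }B_{1/\delta}(P_j).
\]
Flatness puts no restriction on $W$ outside these balls. A \emph{flat sequence} is a sequence of $(\lambda_n,\delta_n)$-flat configurations with $\delta_n\to0$ and $\lambda_n\to\lambda$. We put
\[
x^0=\Big(\sum_jU_{\lambda_j}(\cdot-P_j),\,0\Big)\in X_P .
\]

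\begin{proposition}\label{prop:fixed}
There are $r_0,\delta_0>0$ with the following property. For every $(\lambda,\delta)$-flat configuration with $\delta\le\delta_0$, the map $T$ has exactly one fixed point $x=(u,c)$ with $\|x-x^0\|\le r_0$. The operator $\Id-T'(x)$ is invertible, and
\[
\|x-x^0\|\le C\|T(x^0)-x^0\|\le r_0/2 .
\]
Moreover $\|T(x^0)-x^0\|\to0$ uniformly as $\delta\to0$.
\end{proposition}

\begin{proof}
Near $x^0$, the function $I*|w|^p$ has a uniform positive lower bound on the balls $B_1(P_j)$. So $T$ is defined on a ball of fixed radius around $x^0$. In the first two steps we consider a flat sequence.

\emph{Step 1: a model operator.} Partition $\R^N$ into $k$ cells according to the nearest point $P_{n,j}$, and let $\mathbf 1_{n,j}$ be their indicator functions. Writing $b=(b_1,\dots,b_k)$ with $b_j\in\R^N$, define uniformly bounded maps $\mathcal R_n:X_{P_n}\to(X_0)^k$ and $\mathcal G_n:(X_0)^k\to X_{P_n}$ by
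\[
\mathcal R_n(h,b)=\big((\mathbf 1_{n,j}h)(\cdot+P_{n,j}),b_j\big)_j,\qquad
\mathcal G_n\big((h_j,b_j)_j\big)=\Big(\sum_j\mathbf 1_{n,j}\,h_j(\cdot-P_{n,j}),\,b\Big).
\]
Let $\mathcal K=\bigoplus_jT_{\lambda_j}'(U_{\lambda_j},0)$ and $\mathcal K_n=\mathcal G_n\mathcal K\mathcal R_n$. The map $\mathcal R_n\mathcal G_n$ does not alter functions in $B_{1/\delta_n}$. By the bound in Lemma~\ref{lem:T}, it follows that $\|\mathcal R_n\mathcal G_n\mathcal K-\mathcal K\|\le C\delta_n^{s-t}$. By Lemma~\ref{lem:ker}, the operators
\[
(\Id-\mathcal K_n)^{-1}=\Id+\mathcal G_n\mathcal K(\Id-\mathcal R_n\mathcal G_n\mathcal K)^{-1}\mathcal R_n
\]
therefore exist and are uniformly bounded for large $n$.

\emph{Step 2: approximation.} Let $x_n\ne x_n'$ be at distance $o(1)$ from $x_n^0$, and let $\tau_n=\|x_n-x_n'\|$. We claim that
\begin{equation}\label{eq:approx}
\|T_n(x_n^0)-x_n^0\|\to0,\qquad\Big\|\frac{T_n(x_n)-T_n(x_n')}{\tau_n}-\mathcal K_n\frac{x_n-x_n'}{\tau_n}\Big\|\to0 .
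\end{equation}
The first components of all four terms are bounded by $C\varrho_n^s$. Since $s>t$, it is enough to fix $j$, to move $P_{n,j}$ to the origin, and to check locally uniform convergence, together with convergence of the components with index $(j,i)$.

In this frame $W_n\to\lambda_j$, $\varrho_n\to\jb z^{-1}$ and $w_n,w_n'\to U_{\lambda_j}$ in $L^\infty_{\rm loc}$. The first claim then follows from (F4) and Lemma~\ref{lem:lin}. Along a subsequence, the $j$-th component of $\mathcal R_n(x_n-x_n')/\tau_n$ has a weak$^*$ limit $y^j$. The argument for \eqref{eq:quot} shows that the difference quotient of $T_n$ tends to $T_{\lambda_j}'(U_{\lambda_j},0)y^j$. The term with $\mathcal K_n$ has the same limit by Lemma~\ref{lem:T}. This proves \eqref{eq:approx}.

\emph{Step 3: contraction.} We claim that there is $r_0>0$ such that every $(\lambda,r_0)$-flat configuration admits a bounded linear operator $\widetilde{\mathcal K}$ with $\|(\Id-\widetilde{\mathcal K})^{-1}\|\le1/r_0$ for which
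\[
\mathcal N=(\Id-\widetilde{\mathcal K})^{-1}(T-\widetilde{\mathcal K})
\]
is $\frac12$-Lipschitz on $\overline{B_{r_0}(x^0)}$. Otherwise the counterexamples for $r_0=1/n$ would contain a flat sequence, contrary to Steps 1 and 2.

By \eqref{eq:approx} we can choose $\delta_0\le r_0$ so that $\|T(x^0)-x^0\|\le r_0^2/4$. Then $\|\mathcal N(x^0)-x^0\|\le r_0/4$. The maps $\mathcal N$ and $T$ have the same fixed points, so the contraction principle gives the assertion with $C=2/r_0$. Finally $\Id-T'=(\Id-\widetilde{\mathcal K})(\Id-\mathcal N')$ is invertible.
\end{proof}

\begin{lemma}\label{lem:limit}
Along a flat sequence, the solutions given by Proposition~\ref{prop:fixed} satisfy $u_n(\cdot+P_{n,j})\to U_{\lambda_j}$ in $C^1_{\rm loc}$ and $J_{W_n}(u_n)\to\sum_jE(\lambda_j)$. If $R_n\to\infty$ and $\mathcal C_n=\bigcup_jB_{R_n}(P_{n,j})\times B_{R_n}(P_{n,j})$, then
\[
\int_{\{d_n>R_n\}}\big(|\nabla u_n|^2+W_nu_n^2\big)\to0,\qquad\iint_{\R^{2N}\setminus\mathcal C_n}I\,u_n^p(x)u_n^p(y)\to0 .
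\]
\end{lemma}

\begin{proof}
The local convergence follows from (F4) and Lemma~\ref{lem:lin}. Since $(I*u_n^p)u_n^p\le C\varrho_n^{\nu+ps}$ and $\nu+ps>N$, we get $D(u_n)\to\sum_jD(U_{\lambda_j})=\sum_j\|U_{\lambda_j}\|_{\lambda_j}^2$. Testing \eqref{eq:aux} with $u_n$ gives $\|u_n\|_{W_n}^2=D(u_n)$, so the energies converge. By the local convergence, balls of large fixed radius around the $P_{n,j}$ carry all but an arbitrarily small part of $\|u_n\|_{W_n}^2$ and of $D(u_n)$. This proves the last two limits.
\end{proof}

\subsection{The reduced function and the natural constraint}

Fix $W$. Let $P$ range over an open set on which $(W,P)$ is a $(\lambda(P),\delta_0)$-flat configuration, with $\lambda(P)$ continuous. By the implicit function theorem and the uniqueness in Proposition~\ref{prop:fixed}, the fixed point $(u_P,c(P))$ depends on $P$ in a $C^1$ way. Define
\[
\Phi(P)=J_W(u_P),\qquad v_l=\partial_lu_P,
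\]
where, for $l=(j,i)$, $\partial_l$ is the derivative with respect to the $i$-th coordinate of $P_j$.

Let $Y_l$ be any $C_c^\infty$ vector field equal to $e_i$ on $B_1(P_j)$ and to $0$ on the other balls $B_1(P_{j'})$. With $u=u_P$ and $l'=(j',i')$, put
\[
Z_l=Y_l\cdot\nabla u\in H_W,\qquad\Theta_{ll'}=\int\zeta_lu^{p-1}Z_{l'}=-\frac{\delta_{jj'}}p\int\partial_i\partial_{i'}g(\cdot-P_j)\,u^p .
\]
The matrix $\Theta$ is symmetric and of class $C^1$ in $P$. For small $\delta_0$ it is close to the diagonal matrix with entries $\Theta_{\lambda_j}$. We decrease $\delta_0$ so that $\Theta$ is invertible.

\begin{proposition}\label{prop:natural}
The function $\Phi$ is of class $C^2$, and
\begin{equation}\label{eq:grad}
\partial_l\Phi=-(\Theta c)_l=-J_W'(u)Z_l .
\end{equation}
In particular, $u_P$ solves \eqref{eq:W} if and only if $\nabla\Phi(P)=0$.
\end{proposition}

\begin{proof}
Differentiating the constraints in \eqref{eq:aux} gives
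\begin{equation}\label{eq:v}
\int\zeta_{l'}u^{p-1}v_l=-\Theta_{ll'} .
\end{equation}
By \eqref{eq:lip}, $P\mapsto u_P$ is locally Lipschitz into $H_W$. Its difference quotients therefore converge weakly to $v_l$, and $\partial_l\|u_P\|_W^2=2\jb{u,v_l}_W$. By \eqref{eq:t} and \eqref{eq:conv}, $D$ is of class $C^1$ for the norm $\|\varrho^{-t}w\|_\infty$. Thus $\partial_l\Phi=J_W'(u)v_l$. Now \eqref{eq:aux} says that $J_W'(u)h=\sum_{l'}c_{l'}\int\zeta_{l'}u^{p-1}h$. Taking $h=v_l$ and $h=Z_l$ proves \eqref{eq:grad}.
\end{proof}

We evaluate \eqref{eq:grad} by an inner variation. For a vector field $Y\in C_c^\infty$ put
\begin{gather*}
M_Y=DY+DY^T-(\dive Y)\Id,\\
\kappa_Y(x,y)=\dive Y(x)+\dive Y(y)-\mu\,\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2},
\end{gather*}
and $\mathcal D_Y=Y(x)\cdot\nabla_x+Y(y)\cdot\nabla_y$. We have $|\kappa_Y|\le C\|DY\|_\infty$. If $Y'$ is another such field, then $\mathcal D_{Y'}\kappa_Y$ is bounded too: apart from derivatives of $\dive Y$, it only involves difference quotients of the Lipschitz maps $Y$, $Y'$ and $(DY)Y'$.

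\begin{lemma}\label{lem:inner}
Let $u=u_P$ and let $W$ be of class $C^1$ near $\supp Y$. Then
\begin{equation}\label{eq:poh}
J_W'(u)[Y\cdot\nabla u]=\frac12\int M_Y\nabla u\cdot\nabla u-\frac12\int\dive(WY)u^2+\frac1{2p}\iint\kappa_YI\,u^p(x)u^p(y).
\end{equation}
If $c(P)=0$, then for $h\in C_c^\infty$,
\begin{equation}\label{eq:poh2}
L(Y\cdot\nabla u,h)=\int M_Y\nabla u\cdot\nabla h-\int\dive(WY)uh+\iint\kappa_YI\,(u^{p-1}h)(x)\,u^p(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=1$ or $\kappa=\kappa_{Y'}$. Then
\begin{equation}\label{eq:parts}
2\iint\kappa I\,(Y\cdot\nabla u^p)(x)\,u^p(y)=-\iint(\mathcal D_Y\kappa+\kappa\kappa_Y)I\,u^p(x)u^p(y).
\end{equation}
To see this, symmetrize the left side and integrate by parts on $\{|x-y|>\delta\}$. The boundary term contains the factor $(Y(x)-Y(y))\cdot(x-y)/|x-y|=O(\delta)$. It is thus $O(\delta^{N-\mu})$, and it vanishes as $\delta\to0$.

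The case $\kappa=1$ and the usual integration by parts in the local terms give \eqref{eq:poh}. The equation for $u$ has not been used, so \eqref{eq:poh} also holds for $u+\tau h$ with $|\tau|$ small. If $c(P)=0$, then $J_W'(u)=0$, and differentiation at $\tau=0$ gives \eqref{eq:poh2}.
\end{proof}

\subsection{The localized perturbation}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Take $k=1$, $\lambda=1$, $W=1+\eps a$ and $P=\xi\in\R^N$, so that $s=\beta$ and $\nu=\mu$. For small $|\eps|$ the reduction applies for every $\xi$. Let $U^\xi=U(\cdot-\xi)$ and $A^\xi=I*(U^\xi)^p\asymp\varrho^\mu$. Then
\[
U^\xi=S\big(A^\xi+\eps a\,(U^\xi)^{2-p}\big),\qquad(U^\xi)^{2-p}\le C\varrho^\mu .
\]
By \eqref{eq:lip}, $\|T(x^0)-x^0\|\le C|\eps|$. Proposition~\ref{prop:fixed} then gives $|A(u_\xi,c)-A^\xi|\le C|\eps|\varrho^\mu$. A second use of \eqref{eq:lip}, with (F1), yields the two estimates of the theorem for $u_\xi-U^\xi$.

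If $a$ vanishes at infinity, the configuration is $(1,\delta)$-flat with $\delta\to0$ as $|\xi|\to\infty$. By Lemma~\ref{lem:limit}, $\Phi(\xi)\to E(1)$ as $|\xi|\to\infty$. Hence $\Phi$ has a critical point.

For the last statement, write $J_W(u)=J_1(u)+\frac\eps2\int au^2$. Since $J_1\in C^1(H^1)$ and $J_1'(U)=0$, we have $\Phi=E(1)+\eps\Gamma+o(\eps)$ uniformly. In \eqref{eq:grad} take $Y=\chi_Re_i$ and let $R\to\infty$. The contribution of $J_1$ tends to zero, by \eqref{eq:poh} with potential $1$. Thus
\[
\nabla\Phi(\xi)=-\eps\int a\,u_\xi\nabla u_\xi=\eps\nabla\Gamma(\xi)+O(\eps^2).
\]
So $(\Phi-E(1))/\eps\to\Gamma$ in $C^1$, and the stability of $K$ concludes the proof.
\end{proof}

\section{The semiclassical problem without an oscillation condition}\label{sec:SC}

\subsection{The limit of the reduced function}

Assume (V), and let $\xi$ range over a relatively compact open subset of $O_k$. Take $W=V(\eps\,\cdot)$, $P=\xi/\eps$ and $\lambda_j=V(\xi_j)$. By Lemma~\ref{lem:barrier} and the continuity of $V$ in $O$, this is a $(\lambda,\delta)$-flat configuration, with $\delta\to0$ uniformly as $\eps\to0$. Put
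\[
u_{\eps,\xi}=u_P,\qquad\Phi_\eps(\xi)=\Phi(\xi/\eps).
\]

\begin{proposition}\label{prop:C1}
As $\eps\to0$, $\Phi_\eps\to\mathcal E$ in $C^1_{\rm loc}(O_k)$.
\end{proposition}

\begin{proof}
Let $\eps\to0$ and $\xi\to\bar\xi\in O_k$ along a sequence, and write $u=u_{\eps,\xi}$. The values converge by Lemma~\ref{lem:limit}. Choose $\eta_j\in C_c^\infty(O)$ with disjoint supports and $\eta_j=1$ near $\bar\xi_j$, and take
\begin{equation}\label{eq:Y}
Y_l(z)=\eta_j(\eps z)e_i,\qquad l=(j,i).
\end{equation}
Then $M_{Y_l}$ and $\kappa_{Y_l}$ are $O(\eps)$. For a small fixed $\rho>0$, the first vanishes on $\{d<\rho/\eps\}$, and the second vanishes when $x$ and $y$ lie in the same ball $B_{\rho/\eps}(P_{j'})$. By Lemma~\ref{lem:limit}, the first and the last term of \eqref{eq:poh} are $o(\eps)$. Hence \eqref{eq:grad} gives
\[
\partial_l\Phi_\eps(\xi)=\frac12\int\partial_i(\eta_jV)(\eps z)\,u^2\dd z+o(1)\to\frac12\|U_{V(\bar\xi_j)}\|_2^2\,\partial_iV(\bar\xi_j).
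\]
Here we used Lemma~\ref{lem:limit} again, and the positive lower bound for $V$ on $\supp\eta_j$. By (F2) the limit is $\partial_l\mathcal E(\bar\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Since $K$ is stable, $\Phi_\eps$ has critical points $\xi_\eps$ with $\dist(\xi_\eps,K)\to0$. They give positive solutions by Proposition~\ref{prop:natural}. Proposition~\ref{prop:fixed} gives uniform convergence. Lemma~\ref{lem:limit} gives the convergence of the energy, and that of the gradients in $L^2$. Under (Va) we have $2s>N$, so the bound $u\le C\varrho^s$ also gives convergence in $L^2$. The example in the statement is stable because $E'>0$, so that the local degree of $\nabla\mathcal E$ is the product of the local degrees of $\nabla V$.
\end{proof}

\subsection{Optimality of the hypothesis at infinity}

The next statement is essentially contained in \cite{MVS2}. We include a short proof.

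\begin{proposition}\label{prop:sharp}
Let $V(x)\le C|x|^{-\gamma}$ for large $|x|$. Then \eqref{eq:SC} has no positive solution, for any $\eps>0$, in each of these cases:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\gamma_*\le\min\{\gamma,2\}$;
\item $\gamma>2$ and $(2p-1)(N-2)\le N+\alpha$.
\end{enumerate}
If $V\asymp(1+|x|)^{-\gamma}$ and \textup{(V)} fails, then one of these cases occurs.
\end{proposition}

\begin{proof}
For the last claim, failure of (V) gives (a) if $\gamma_*\le2$ and (b) if $\gamma_*>2$. Now let $u$ be a positive solution of \eqref{eq:W}. It is locally bounded away from zero by the weak Harnack inequality. Below, $R$ and $|z|$ are large.

(a) Put $M(R)=\int_{B_R}u^p$. Then $I*u^p\ge cR^{-\mu}M(R)$ in $B_{4R}$, and in particular $M(R)\le CR^\mu$. By Lemma~\ref{lem:comp}(iii), $u^{2-p}\ge cR^{\gamma_*-\mu}M(R)$ in $B_{2R}\setminus B_R$. Since $\sigma(\mu-\gamma_*)=N$, we get $M(2R)\ge M(R)+cM(R)^\sigma$. As $\sigma>1$, the sequence $M(2^n)$ grows doubly exponentially, a contradiction.

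(b) Let $m(R)$ be the essential infimum of $u$ on $B_{2R}\setminus B_R$. Then $I*u^p\ge cR^\alpha m(R)^p$ in $B_{4R}$, and Lemma~\ref{lem:comp}(iii) gives $m(R)^{2-p}\ge cR^{2+\alpha}m(R)^p$. Thus
\begin{equation}\label{eq:m}
m(R)\le CR^{-\frac{\alpha+2}{2p-2}}\le CR^{2-N}.
\end{equation}
For $0<\tau<\gamma-2$, the function $|z|^{2-N}+|z|^{2-N-\tau}$ is a subsolution of $-\Delta+W$ near infinity. By the maximum principle, $u\ge c|z|^{2-N}$. Hence $-\Delta u+Wu\ge c|z|^{\alpha-(2p-1)(N-2)}\ge c|z|^{-N}$. Since $(-\Delta+W)(|z|^{2-N}\log|z|)\le C|z|^{-N}$, a second comparison gives $u\ge c|z|^{2-N}\log|z|$. This contradicts \eqref{eq:m}.
\end{proof}

\section{Uniqueness and Morse index of concentrating solutions}\label{sec:unique}

From now on $m:=\inf V>0$. Thus $s=\beta$, $\nu=\mu$, and $H_W\subset H^1$ with a uniform constant. Let $G$ be the kernel of $(-\Delta+m/2)^{-1}$. By Young's inequality, $Au^{p-1}\le\frac m2u+CA^{1/(2-p)}$. Hence a positive solution of \eqref{eq:W} and its field $A=I*u^p$ satisfy
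\begin{equation}\label{eq:G}
u\le G*(Au^{p-1}),\qquad u\le C\,G*A^{1/(2-p)} .
\end{equation}

\subsection{Every concentrating solution comes from the reduction}

\begin{lemma}\label{lem:bdd}
For positive solutions of \eqref{eq:W} with bounded energy, the norms $\|u\|_{H^1}$, $\|A\|_{2N/\mu}$, $\|u\|_\infty$ and $\|A\|_\infty$ are bounded.
\end{lemma}

\begin{proof}
The first two bounds follow from $\|u\|_W^2=D(u)=\frac{2p}{p-1}J_W(u)$ and the Hardy--Littlewood--Sobolev inequality. Suppose that $u$ is bounded in $L^2\cap L^q$, where $q<Np/\alpha$ and $q$ is close to or larger than $\frac{2N}{N-2}$. Then $Au^{p-1}$ is bounded in $L^r$, where $\frac1r=\frac{2p-1}q-\frac\alpha N\in(0,1)$. By \eqref{eq:G} and interpolation, $u$ is bounded in $L^{\tilde q}$ for every $\tilde q\ge2$ with
\[
\frac1{\tilde q}>\frac1r-\frac2N=\frac1q-\Big(\frac{\alpha+2}N-\frac{2p-2}q\Big).
\]
The bracket has a positive lower bound, because $p<\frac{N+\alpha}{N-2}$. After finitely many steps, in which we avoid the value $Np/\alpha$, we reach an exponent larger than $Np/\alpha$. Since also $2<Np/\alpha$, the field $A$ is bounded. Then so is $u$, by \eqref{eq:G}.
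\end{proof}

\begin{proposition}\label{prop:complete}
If $(u_n)$ concentrates at $\bar\xi\in O_k$, then for large $n$ we have $u_n=u_{\eps_n,\xi_n}$, where $\xi_n$ is a critical point of $\Phi_{\eps_n}$ and $\xi_n\to\bar\xi$.
\end{proposition}

\begin{proof}
Let $\lambda_j=V(\bar\xi_j)$. The function $g*U_{\lambda_j}^p$ has a strict local maximum at $0$, with Hessian $-p\Theta_{\lambda_j}\Id$. So $g*u_n^p$ has a local maximum point $P_{n,j}$ at distance $o(1)$ from the rescaled $j$-th center. We take $\xi_n=\eps_nP_n$ as the new centers. Then the constraints in \eqref{eq:aux} hold.

We claim that $A_n=I*u_n^p\le C\varrho_n^\mu$. We have $I*G\le CI$, as one sees by splitting the convolution at $|x-y|=|x|/2$ and using $G\in L^1$ and $G(y)\le C|y|^{-N}$. By \eqref{eq:G} and Jensen's inequality, $u_n^p\le C\,G*A_n^\sigma$. Since $A_n$ is bounded, for every $R$ we get
\begin{equation}\label{eq:A}
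A_n\le C_1I*A_n^\sigma\le C_R\,\omega_n+C_1I*(b_nA_n),
\end{equation}
where $\omega_n=\sum_j\jb{\cdot-P_{n,j}}^{-\mu}$ and $b_n=A_n^{\sigma-1}\mathbf 1_{\{d_n>R\}}$.

The condition $p>\frac{N+\alpha}N$ is equivalent to $\frac{2N}{\mu(\sigma-1)}<\frac N\alpha$. By Lemma~\ref{lem:bdd}, $b_n$ is thus bounded in $L^q$ for some $1\le q<N/\alpha$. By (F4) with exponent $2/p$ and the definition of concentration, $A_n\le C\varrho_n^\mu+o(1)$ uniformly. So $\|b_n\|_\infty$ is as small as we wish when $R$ and $n$ are large. By (F4), the same is true of $\|I*b_n\|_\infty$.

Next,
\[
I(x-y)\jb y^{-\mu}\le C\jb x^{-\mu}\big(I(x-y)+I(y)\big),
\]
because either $\jb y$ or $|x-y|$ is at least $\jb x/2$. It follows that $I*(b_n\omega_n)\le C\|I*b_n\|_\infty\,\omega_n$. For $R$ and $n$ large, the positive operator $\mathcal Bf=C_1I*(b_nf)$ therefore satisfies $\mathcal B1\le\frac12$ and $\mathcal B\omega_n\le\frac12\omega_n$. Iterating \eqref{eq:A} $i$ times gives $A_n\le2C_R\omega_n+2^{-i}\|A_n\|_\infty$. Letting $i\to\infty$ proves the claim.

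Now $u_n=S_n(A_n)\le C\varrho_n^\beta$ by Proposition~\ref{prop:S}. Together with the uniform convergence and $\beta>t$, this gives $\|(u_n,0)-x_n^0\|\to0$. So $(u_n,0)$ is the fixed point of Proposition~\ref{prop:fixed}, and $\nabla\Phi_{\eps_n}(\xi_n)=0$ by \eqref{eq:grad}.
\end{proof}

\subsection{The tail}

\begin{lemma}\label{lem:tail}
Let $\eps_n\to0$, $\xi_n\to\bar\xi\in O_k$, and $\phi_n(x)=\eps_n^{-\beta}u_{\eps_n,\xi_n}(x/\eps_n)$. Put $\mathsf A=\sum_jm_jI(\cdot-\bar\xi_j)$, with $m_j$ as in Theorem~\ref{thm:unique}. Then $\phi_n\le C(\min_j|x-\xi_{n,j}|)^{-\beta}$ and, almost everywhere,
\[
\phi_n\to\phi:=(\mathsf A/V)^{1/(2-p)},\qquad\eps_n\nabla\phi_n\to0 .
\]
Moreover $\eps_n\nabla\phi_n$ is locally uniformly bounded away from the points $\bar\xi_j$.
\end{lemma}

\begin{proof}
Write $u_n=u_{\eps_n,\xi_n}$. The upper bound is $u_n\le C\varrho_n^\beta$. Since $p\beta>N$, the measures
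\begin{equation}\label{eq:meas}
\mathfrak m_n=\eps_n^{-N}u_n^p(x/\eps_n)\dd x=\eps_n^{p\beta-N}\phi_n^p\dd x
\end{equation}
converge to $\sum_jm_j\delta_{\bar\xi_j}$. Outside any neighbourhood of the points $\bar\xi_j$, their densities tend to zero in $L^1\cap L^\infty$. So $I*\mathfrak m_n\to\mathsf A$ locally uniformly away from these points. There, for large $n$,
\[
-\eps_n^2\Delta\phi_n+V\phi_n=(I*\mathfrak m_n)\phi_n^{p-1}.
\]
On compact sets which avoid the $\bar\xi_j$, Lemma~\ref{lem:comp}(iii) bounds $\phi_n$ from below by a positive constant, and elliptic estimates bound $\eps_n\nabla\phi_n$.

Let $x$ be a Lebesgue point of $V$ different from the $\bar\xi_j$. Along subsequences, $\phi_n(x+\eps_n\,\cdot)$ converges in $C^1_{\rm loc}$ to a function $f$, which lies between two positive constants and solves $-\Delta f+V(x)f=\mathsf A(x)f^{p-1}$ in $\R^N$. Inverting the constant coefficient operator on the left, we find
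\[
V(x)\sup f\le\mathsf A(x)(\sup f)^{p-1},\qquad V(x)\inf f\ge\mathsf A(x)(\inf f)^{p-1}.
\]
Thus $f\equiv\phi(x)$, which gives both limits.
\end{proof}

\subsection{The linearized operator and the Hessian of the reduced function}

In this subsection $\eps_n\to0$, $\xi_n\to\bar\xi\in O_k$ and $\nabla\Phi_{\eps_n}(\xi_n)=0$. We put $\lambda_j=V(\bar\xi_j)$ and $u=u_{\eps_n,\xi_n}$, and we often omit the index $n$. Let $\|\cdot\|_*$ be the norm of the dual of $H_W$, and let
\[
H^0=\Big\{h\in H_W:\ \int\zeta_lu^{p-1}h=0\text{ for all }l\Big\}.
\]
By Lemma~\ref{lem:comp}(i),
\begin{equation}\label{eq:gs}
L(h,h)=(2-p)\|h\|_W^2+(p-1)\int\Big|\nabla h-h\frac{\nabla u}u\Big|^2-p\,Q(h,h).
\end{equation}
Since $(2p-2)\beta>\alpha$, the function $u^{p-1}\le C\varrho^{(p-1)\beta}$ is bounded in $L^{2N/\alpha}$, and its norm on $\{d>R\}$ is uniformly small for large $R$. By the Hardy--Littlewood--Sobolev and H\"older inequalities, $Q$ is bounded on $L^2$. Hence $L$ is uniformly bounded on $H_W$, and \eqref{eq:poh2} extends to all $h\in H_W$.

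The same estimates and Rellich's theorem give a compactness property. Let $h_n,h_n'$ be bounded in $H_{W_n}$, and let their translates by $P_{n,j}$ converge weakly in $H^1$ to $h^j,h'^j$. Then
\begin{equation}\label{eq:Q}
Q_n(h_n,h_n')\to\sum_jQ_{\lambda_j}(h^j,h'^j),
\end{equation}
where $Q_\lambda$ is the form associated with $U_\lambda$.

\begin{lemma}\label{lem:H0}
For large $n$, the restriction of $L$ to $H^0$ has Morse index $k$, and
\begin{equation}\label{eq:apriori}
\|h\|_W+|b|\le C\Big\|Lh-\sum_lb_l\zeta_lu^{p-1}\Big\|_*\qquad(h\in H^0,\ b\in\R^{kN}).
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:apriori} fails, there are $h_n\in H^0$ and $b_n$ with $\|h_n\|_W+|b_n|=1$ for which the norm on the right tends to zero. Pass to the limits $h^j$ and $b^j\in\R^N$ along a subsequence. Testing with translates of a fixed $C_c^\infty$ function, we see that each pair $(h^j,b^j)$ satisfies the hypotheses of Lemma~\ref{lem:ker}. So all these limits vanish. By \eqref{eq:gs} and \eqref{eq:Q},
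\begin{equation}\label{eq:coer}
(2-p)\|h_n\|_W^2\le L(h_n,h_n)+o(1).
\end{equation}
The right side tends to zero, a contradiction.

We have $L_\lambda(U_\lambda,\cdot)=(2-2p)\jb{U_\lambda,\cdot}_\lambda$. For a large fixed $R$, correct each function $(\chi_RU_{\lambda_j})(\cdot-P_j)$ by $o(1)$ multiples of the $\zeta_l$ so that it lies in $H^0$. These $k$ functions span a space on which $L$ is negative definite. So the index is at least $k$.

Suppose that it exceeds $k$ along a subsequence. Then there are $h_n\in H^0$ with $\|h_n\|_W=1$, $L(h_n,h_n)\le0$ and $\jb{h_n,U_{\lambda_j}(\cdot-P_j)}_{\lambda_j}=0$ for all $j$. Apply weak lower semicontinuity on large balls around the peaks to the first two terms of \eqref{eq:gs}, and \eqref{eq:Q} to the third. This gives $\sum_jL_{\lambda_j}(h^j,h^j)\le0$. Each $h^j$ is $L_{\lambda_j}$-orthogonal to the negative direction $U_{\lambda_j}$. As $L_{\lambda_j}$ has index one, it is nonnegative on this orthogonal complement. Hence $h^j\in\ker L_{\lambda_j}$, and $h^j=0$ by Lemma~\ref{lem:ker}. Now \eqref{eq:coer} gives a contradiction.
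\end{proof}

\begin{proposition}\label{prop:hess}
If $V$ is of class $C^2$ near each $\bar\xi_j$, then $D^2\Phi_{\eps_n}(\xi_n)\to D^2\mathcal E(\bar\xi)$. If this limit is invertible, then for large $n$ the form $L$ is nondegenerate, and its Morse index is $k$ plus that of $D^2\mathcal E(\bar\xi)$.
\end{proposition}

\begin{proof}
Differentiate the fixed point equation with respect to $P$. Since $c=0$ at the point considered, Lemma~\ref{lem:T} gives
\[
Lv_l=\sum_{l'}(\partial_lc_{l'})\,\zeta_{l'}u^{p-1}.
\]
By \eqref{eq:v} and the invertibility of $\Theta$, the space $H_W$ is therefore the $L$-orthogonal direct sum of $H^0$ and $\operatorname{span}\{v_l\}$. By \eqref{eq:grad} and \eqref{eq:v}, $\partial_l\partial_{l'}\Phi=L(v_l,v_{l'})$. In view of Lemma~\ref{lem:H0}, the second assertion follows from the first.

Take $Y_l$ as in \eqref{eq:Y}, with $V$ of class $C^2$ near $\supp\eta_j$. We claim that
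\begin{equation}\label{eq:LZ}
\|LZ_l\|_*=o(\eps).
\end{equation}
Consider the three terms of \eqref{eq:poh2}. The first is $o(\eps)\|h\|_W$ by Lemma~\ref{lem:limit}. In the second, $\dive(WY_l)=\eps\,\partial_i(\eta_jV)(\eps z)$, and $\nabla V(\bar\xi_j)=0$ by Proposition~\ref{prop:C1}. Hence $\|\dive(WY_l)u\|_2=o(\eps)$. The third is at most
\[
\Big(\int(I*u^p)u^{p-2}h^2\Big)^{1/2}\Big(\iint\kappa_{Y_l}^2I\,u^p(x)u^p(y)\Big)^{1/2}=o(\eps)\|h\|_W,
\]
by Lemmas~\ref{lem:comp}(i) and~\ref{lem:limit}. This proves \eqref{eq:LZ}.

By \eqref{eq:v}, $h_l=v_l+Z_l$ belongs to $H^0$. So \eqref{eq:apriori} and \eqref{eq:LZ} give $\|h_l\|_W=o(\eps)$. Since $L(v_l,h_{l'})=0$,
\[
L(v_l,v_{l'})=L(Z_l,Z_{l'})-L(h_l,Z_{l'})=L(Z_l,Z_{l'})+o(\eps^2).
\]

Finally, put $Y=Y_l$ and $h=Z_{l'}$ in \eqref{eq:poh2}. Since $M_{Y_l}$ is symmetric, the second derivatives of $u$ enter the first term only through $Y_{l'}\cdot\nabla(\nabla u\otimes\nabla u)$. After an integration by parts, this term is bounded by $C\eps^2\int_{\{d>\rho/\eps\}}|\nabla u|^2=o(\eps^2)$. By \eqref{eq:parts}, the third term equals
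\[
-\frac1{2p}\iint\big(\mathcal D_{Y_{l'}}\kappa_{Y_l}+\kappa_{Y_l}\kappa_{Y_{l'}}\big)I\,u^p(x)u^p(y).
\]
The bracket is $O(\eps^2)$ by scaling, and it vanishes when $x$ and $y$ lie in the same ball of radius $\rho/\eps$ around a peak. So this term is $o(\eps^2)$ by Lemma~\ref{lem:limit}. The second term equals
\[
\frac{\eps^2}2\int\partial_{i'}\big(\eta_{j'}\partial_i(\eta_jV)\big)(\eps z)\,u^2\dd z=\eps^2\Big(\delta_{jj'}E'(\lambda_j)\,\partial_i\partial_{i'}V(\bar\xi_j)+o(1)\Big).
\]
As $D^2\Phi_\eps=\eps^{-2}D^2\Phi$ and $\nabla V(\bar\xi_j)=0$, the first assertion follows.
\end{proof}

\subsection{Counting the solutions}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Part (i) follows from Propositions~\ref{prop:complete} and~\ref{prop:C1} and Lemma~\ref{lem:tail}.

For (ii), choose a closed ball $B\subset O_k$ centered at $\bar\xi$ which contains no other critical point of $\mathcal E$. By Proposition~\ref{prop:C1}, all critical points of $\Phi_\eps$ in $B$ tend to $\bar\xi$ as $\eps\to0$, and for small $\eps$
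\[
\deg(\nabla\Phi_\eps,B,0)=\operatorname{sgn}\det D^2\mathcal E(\bar\xi)=\pm1 .
\]
By Proposition~\ref{prop:hess}, for small $\eps$ each of these critical points is nondegenerate and contributes this same sign to the degree. So there is exactly one of them. Uniqueness now follows from Proposition~\ref{prop:complete}, and the remaining claims from Proposition~\ref{prop:hess}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The set $\{E\circ V\le\ell\}$ is compact, so it contains finitely many critical points. Theorem~\ref{thm:exist} gives a different solution of energy less than $\ell$ for each of them. By Theorem~\ref{thm:unique}, it remains to show that every sequence of positive solutions with $\eps_n\to0$ and energy at most $\ell$ has a subsequence which concentrates at a single point of $\{E\circ V\le\ell\}$.

The identity $\|u_n\|_{W_n}^2=D(u_n)$ and the Hardy--Littlewood--Sobolev inequality bound $\|u_n\|_{2Np/(N+\alpha)}$ from below. By interpolation with $L^2$, there are points $y_n$ with $\inf_nu_n(y_n)>0$.

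Consider any sequence $(y_n)$ with this property. Since $-\Delta u_n\le C$ by Lemma~\ref{lem:bdd}, the mean value inequality shows that every weak limit $v$ of $u_n(\cdot+y_n)$ is nonzero. By (F4), $-\Delta v+\lambda v\le(I*v^p)v^{p-1}$ with $\lambda=\inf V$. If $|\eps_ny_n|\to\infty$, the same holds for every $\lambda<\liminf_{|x|\to\infty}V$. By (F2), $\frac{p-1}{2p}D(v)\ge E(\lambda)$.

The energy of $u_n$ is $\frac{p-1}{2p}D(u_n)\le\ell$. By Fatou's lemma and the choice of $\ell$, the sequence $\eps_ny_n$ must be bounded, and no two such sequences can drift apart. Along a subsequence, $\eps_ny_n\to\bar\xi$, and by Theorem~\ref{thm:U} the functions $u_n(\cdot+y_n)$ converge in $C^1_{\rm loc}$ to a translate of $U_{V(\bar\xi)}$. The convergence is uniform because there is no second sequence, and $E(V(\bar\xi))\le\ell$.
\end{proof}

\section{The semiclassical problem on a plateau of the potential}\label{sec:flat}

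Let $k=1$ and $V\equiv1$ in $\Omega$. The limit $\mathcal E$ is then constant, and we compute the next term.

\begin{proposition}\label{prop:flat}
Locally uniformly in $\Omega$,
\[
\eps^{N-2\beta}\,\nabla\Phi_\eps\longrightarrow\frac{2-p}{2p}\Big(c_{N,\alpha}\int U^p\Big)^{\frac2{2-p}}\,\nabla\mathcal H .
\]
\end{proposition}

\begin{proof}
Let $\eps=\eps_n\to0$ and $\xi_n\to\bar\xi\in\Omega$, and use the notation of Lemma~\ref{lem:tail}. Choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $B_{2\rho}(\bar\xi)$, and put $Y=\eta(\eps\,\cdot)e_i$ in \eqref{eq:poh}. By Lemma~\ref{lem:tail} and dominated convergence, the two local terms add up to
\[
\eps^{1+2\beta-N}\Big(-\frac12\int\phi^2\,\partial_i\eta+o(1)\Big).
\]

The nonlocal term equals $\frac{\eps^{1+\mu}}{2p}\iint\kappa_{\eta e_i}I\dd\mathfrak m_n\dd\mathfrak m_n$. Split the measure \eqref{eq:meas} into its restriction to $B_\rho(\bar\xi)$, which converges to $m_1\delta_{\bar\xi}$, and the outer part $\eps^{p\beta-N}\phi_n^p\dd x$. The inner part does not interact with itself, because $\kappa_{\eta e_i}=0$ on $B_{2\rho}(\bar\xi)\times B_{2\rho}(\bar\xi)$. The interaction of the outer part with itself is $O(\eps^{2(p\beta-N)})$. In the two mixed terms the kernel is bounded and uniformly continuous, and
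\[
m_1\,\kappa_{\eta e_i}(\bar\xi,x)\,I(\bar\xi-x)=\mathsf A\,\partial_i\eta-(1-\eta)\,\partial_i\mathsf A .
\]
Since $\mu+p\beta=2\beta$, the nonlocal term is therefore
\[
\eps^{1+2\beta-N}\Big(\frac1p\int\big(\mathsf A\,\partial_i\eta-(1-\eta)\,\partial_i\mathsf A\big)\phi^p+o(1)\Big).
\]

Put $F=\mathsf A^{2/(2-p)}=(c_{N,\alpha}m_1)^{2/(2-p)}|x-\bar\xi|^{-2\beta}$. In $\Omega$ we have $\phi^2=\mathsf A\phi^p=F$, and everywhere $\phi^p\partial_i\mathsf A=\frac{2-p}2V^{-\sigma}\partial_iF$. Moreover $\int F\,\partial_i\eta=\int(1-\eta)\,\partial_iF$. Adding the two contributions, we obtain
\[
\eps^{N-1-2\beta}J_W'(u)[Y\cdot\nabla u]\to\frac{2-p}{2p}\int_{\R^N\setminus\Omega}(1-V^{-\sigma})\,\partial_iF\dd x .
\]
By \eqref{eq:grad}, the left side is $-\eps^{N-2\beta}\partial_i\Phi_\eps(\xi_n)$. The conclusion follows, since $\partial_{x_i}F=-\partial_{\bar\xi_i}F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
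The necessary condition follows from Propositions~\ref{prop:complete} and~\ref{prop:flat}. For the converse, subtract from $\eps^{N-2\beta}\Phi_\eps$ a suitable constant on each component of $\Omega$. By Proposition~\ref{prop:flat}, the result converges in $C^1_{\rm loc}$ to a positive multiple of $\mathcal H$. We conclude as in the proof of Theorem~\ref{thm:exist}.
\end{proof}

We close with three comments on the hypotheses.

\begin{enumerate}[label=(\arabic*)]
\item Concentration at a flat point is not a local property. Let $|y|>1$ be as large as we like, and let $V=2$ on $B_1(y)\cup B_1(-y)$ and $V=1$ elsewhere. Then $\mathcal H(\xi)=h(|\xi-y|)+h(|\xi+y|)$, with $h'<0$ on $(1,\infty)$. Also $h''>0$, because $|x|^{-2\beta}$ is subharmonic away from $0$. So the origin is a nondegenerate saddle point of $\mathcal H$, and solutions concentrate there. If one of the two balls is removed, then $\nabla\mathcal H(0)\ne0$, and no sequence of solutions concentrates at the origin.

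\item Stability is exactly what makes concentration robust. Let $k=1$ and $\inf V>0$, and suppose that $K$ is not stable for $E\circ V$. Then there are potentials, arbitrarily $C^1$-close to $V$ near $K$ and equal to $V$ elsewhere, with no critical point in a fixed neighbourhood of $K$. By Theorem~\ref{thm:unique}(i), they admit no concentration there.

\item In Theorem~\ref{thm:unique}(ii), the condition $\inf V>0$ cannot be weakened to (V). Let $V$ be smooth and satisfy (Va), with nondegenerate critical points $\bar\xi$ and $y_n$, where $V(y_n)\to0$. If $\eps_n\to0$ fast enough, the two-peak solutions given by Theorem~\ref{thm:exist} at $(\bar\xi,y_n)$ concentrate at $\bar\xi$ alone, because $\|U_{V(y_n)}\|_\infty\to0$. They differ from the one-peak solutions at $\bar\xi$.
\end{enumerate}

\end{document}
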